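\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ds}{\,d\varsigma}

\title{Global well-posedness for 3D compressible spherically symmetric Navier-Stokes equations with superlinear bulk viscosity in the energy-subcritical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compressible Navier-Stokes equations in a three-dimensional solid ball with no-slip boundary, constant shear viscosity, bulk viscosity $\lambda=\rho^\beta$ and pressure $P=\rho^\gamma$. For $1<\beta<\frac{5(3+\sqrt5)}{14}\approx1.87$ and $1<\gamma<6\beta-3$, we prove that all spherically symmetric $H^2$ data with positive density generate a unique global strong solution. No smallness is assumed, and the center belongs to the domain. The condition on $\gamma$ is the whole range in which the energy is subcritical. When $\gamma>\beta$, the density bounds are uniform in time and the solution converges exponentially to equilibrium. The proof starts from the transport structure used by Huang and Meng in the disk. Its derivative in the mass variable gives a one-sided bound on the gradient of the viscosity, which replaces the Bresch-Desjardins entropy.
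\end{abstract}

\section{Introduction}
We consider barotropic viscous flow in the unit ball $\Omega\subset\mathbb R^3$, governed by
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\nabla P=\mu\Delta\bu+\nabla((\mu+\lambda)\dv\bu).
\end{cases}
\end{equation}
Here $\rho$ is the density and $\bu$ is the velocity. The pressure and the viscosities obey the Vaigant-Kazhikhov law
\[
P=\rho^\gamma,\qquad \mu=\text{const}>0,\qquad \lambda=\rho^\beta .
\]
A different radius, or positive factors in front of $\rho^\gamma$ and $\rho^\beta$, would only change the constants below. The initial and boundary conditions are
\begin{equation}\label{IB}
(\rho,\bu)|_{t=0}=(\rho_0,\mathbf u_0),\qquad \bu|_{\partial\Omega}=0 .
\end{equation}

For constant viscosities, smooth solutions are global near equilibrium (Matsumura-Nishida \cite{MN}) and for small energy (Huang-Li-Xin \cite{HLX}). Large data give global weak solutions, by Lions \cite{Lions}, Feireisl-Novotn\'y-Petzeltov\'a \cite{FNP} and, under spherical symmetry, Jiang-Zhang \cite{JZ}. Large symmetric solutions stay smooth if a neighborhood of the center is removed from the domain; see Ding-Wen-Yao-Zhu \cite{DWYZ}. The center is a real obstruction. Merle-Rapha\"el-Rodnianski-Szeftel \cite{MRRS} and Buckmaster, Cao-Labora and G\'omez-Serrano \cite{BCG} constructed smooth three-dimensional flows that implode there, and Chen-Liu-Zhu \cite{CLZ} did so for some sublinear viscosities.

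In two dimensions, a bulk viscosity $\rho^\beta$ prevents singularities. Vaigant-Kazhikhov \cite{VK} proved this for $\beta>3$ and Huang-Li \cite{HL} for $\beta>\frac43$. Fan-Jiang-Li-L\"u \cite{FJLL} recently reached $\beta>1$, and Fan-Huang-Lei \cite{FHL} and Li-Liang-Ye \cite{LLY} reached $\beta=1$. Radial flows in a disk with no-slip boundary were treated by Huang-Su-Yan-Yu \cite{HSYY} for $\beta>1$, and by Huang-Meng \cite{HM} for $\beta\ge1$ with swirl. All these proofs rely on the two-dimensional Sobolev or commutator estimates.

In three dimensions, the known large-data regularity theorems that include the center require the Bresch-Desjardins (BD) relation \cite{BD} between the two viscosities, with $\mu$ proportional to $\rho^\alpha$. Huang-Meng-Zhang \cite{HMZ}, Lei \cite{Lei} and Chen-Zhang-Zhu \cite{CZZ1,CZZ2} treated exponents $\alpha\le1$, reaching the range $1<\gamma<6\alpha-3$. Huang-Li \cite{HLi} treated $\alpha>1$ with $2\alpha-1\le\gamma<3\alpha-1$. The BD relation supplies an a priori estimate for $\nabla\rho$, and it fails for the Vaigant-Kazhikhov law. K. Li \cite{KLi} removed this relation for radial flows in two dimensions when $\mu$ and $\lambda$ are multiples of the same power of $\rho$. Guo-Wang-Wang \cite{GWW} studied large spherically symmetric data for \eqref{NS}, with control of the solution away from the center. To our knowledge, the literature leaves open whether large spherically symmetric solutions of \eqref{NS} remain regular at the center.

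We answer this question for an explicit range of exponents. Let $r=|x|$ and
\[
\rho=\rho(r,t),\qquad \bu=u(r,t)\frac xr .
\]
We write $\dot f=f_t+uf_r$ for the material derivative, and
\[
\nu=2\mu+\lambda,\qquad D=\dv\bu=u_r+\frac{2u}r,\qquad G=\nu D-P .
\]
Then \eqref{NS} becomes
\begin{equation}\label{rad}
\dot\rho=-\rho D,\qquad \rho\dot u=G_r,\qquad u(0,t)=u(1,t)=0 .
\end{equation}
Lebesgue and Sobolev norms are taken over $\Omega$, and $\rho_s$ is the mean value of $\rho_0$.

\begin{thm}\label{main}
Suppose that
\begin{equation}\label{range}
1<\beta<\beta_*:=\frac{5(3+\sqrt5)}{14},\qquad 1<\gamma<6\beta-3,
\end{equation}
and that the initial data are spherically symmetric with
\begin{equation}\label{data}
\rho_0\in H^2,\qquad \inf_\Omega\rho_0>0,\qquad \mathbf u_0\in H^2\cap H_0^1 .
\end{equation}
Then \eqref{NS}--\eqref{IB} has a unique global strong solution. It is spherically symmetric, and for every $T<\infty$,
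\begin{equation}\label{class}
\begin{cases}
\rho\in C([0,T];H^2),\qquad \inf_{\Omega\times[0,T]}\rho>0,\\
\bu\in C([0,T];H^2\cap H^1_0)\cap L^2(0,T;H^3),\\
\bu_t\in C([0,T];L^2)\cap L^2(0,T;H^1_0).
\end{cases}
\end{equation}
If in addition $\gamma>\beta$, there are constants $C,c>0$ such that for all $t\ge0$,
\begin{equation}\label{decay}
C^{-1}\le\rho\le C,\qquad \norm{\rho(t)-\rho_s}_{L^2}+\norm{\bu(t)}_{L^2}\le Ce^{-ct}.
\end{equation}
\end{thm}

\begin{rmk}
For every $\beta\in(1,\beta_*)$ the theorem covers $1<\gamma\le3$, and so the physical values $\frac75$ and $\frac53$. For $\beta=\frac32$ it covers $1<\gamma<6$.
\end{rmk}

\begin{rmk}
At density $R\gg1$, inertia, pressure and bulk viscosity balance on the length scale $R^{\beta-(\gamma+1)/2}$. A ball of this radius and density has energy of order $R^{(6\beta-3-\gamma)/2}$. Thus $\gamma<6\beta-3$ is exactly the energy-subcritical range. It is the range obtained in \cite{Lei,CZZ2} with the help of the BD entropy.
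\end{rmk}

\begin{rmk}
The number $\beta_*$ comes from the positivity of one quadratic form, see \eqref{alpha}. We do not claim that it is optimal. Initial vacuum is not covered.
\end{rmk}

Let us explain the proof. Put
\[
\theta(\rho)=2\mu\log\rho+\frac{\rho^\beta}\beta,\qquad \xi=\int_1^r\rho u\,ds,
\]
and let $R$ denote the maximum of the density. From \cite{HM} we take the following scheme, whose first two ingredients go back to \cite{VK,HSYY}. One writes a transport equation for $\theta+\xi$, expresses the boundary value of $G$ by interior integrals, and uses a higher moment of the velocity to bound $\xi$ by a power of $R$ below $\beta$. The source in the transport equation is $\int\rho u^2r^{-1}dr$. In the disk it is controlled by the dissipation. In the ball the dissipation falls short by one power of $r$, and weighted estimates are not coercive because $\lambda$ varies. We overcome this in four steps.

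\begin{enumerate}
\item The derivative $V$ of $\theta+\xi$ in the mass variable is bounded from above. Consequently $\nu$ is the sum of a main part $\tilde\nu$ with $\tilde\nu_r\le\beta\rho\max\{-u,0\}$ and a remainder of size $K\rho$, where $K\ll R^{\beta-1}$ (Proposition \ref{pV} and Lemma \ref{split}).

\item The same bound and the energy confine the largest densities to a ball of radius $r_*\approx R^{-\gamma/3}$. They also limit the speed at which the gas enters this ball (Propositions \ref{pE} and \ref{pN}).

\item Inside the ball we estimate the eighth moment of the inward part of $ru$. The bad viscous term generated by $\tilde\nu_r$ is absorbed by the transport term when $\beta<\beta_*$. This yields a weighted energy estimate whose right-hand side is $K$ times the time integral $\cI$ of the source (Proposition \ref{pM}).

\item The source itself drives $V$ downward. Testing this fact against the weighted dissipation gives $\cI\le CRK\log^2R\ll R^\beta$ (Proposition \ref{pI}), and the density bound follows.
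\end{enumerate}

The quantity $r^2V$ is the effective velocity of Kanel' \cite{Kanel} and Bresch-Desjardins \cite{BD}. An upper bound for a weighted effective velocity, obtained by completing a square, and moments of the inward velocity were used in two dimensions by K. Li \cite{KLi}. The splitting of $\nu$, the localization in the second step and the fourth step appear to be new.

Section 2 collects elementary tools. Section 3 contains the a priori estimates: the one-sided bound in Section 3.1, the velocity moments in Section 3.2, the density bounds in Section 3.3 and the higher order estimates in Section 3.4. Theorem \ref{main} is proved in Section 4.

\section{Preliminary}
The local theory for positive density is classical; see \cite{Sol,Valli,SS}, and \cite{Tani,ZF} for coefficients that depend on the density. We use it in the following form, the three-dimensional version of \cite[Lemma 2.1]{HM}.

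\begin{lema}\label{local}
Under \eqref{data}, the problem \eqref{NS}--\eqref{IB} has a unique solution in the class \eqref{class} for some $T>0$. The time $T$ depends only on $\mu,\beta,\gamma$, an upper bound for $\norm{(\rho_0,\mathbf u_0)}_{H^2}$ and a positive lower bound for $\rho_0$.
\end{lema}

By uniqueness and the invariance of \eqref{NS} under orthogonal maps, spherical symmetry is preserved.

\begin{lema}\label{radial}
Let $\mathbf w=w(r)x/r\in H^1$. Then $|\nabla\mathbf w|^2=w_r^2+2w^2/r^2$, and
\[
\sup_r rw^2\le C\norm{\dv\mathbf w}_{L^2}^2,\qquad
\norm{\nabla\mathbf w}_{L^s}\le C\norm{\dv\mathbf w}_{L^s}\quad(1<s\le\infty).
\]
If $w(1)=0$, then also $\norm{\mathbf w}_{H^{k+1}}\le C\norm{\dv\mathbf w}_{H^k}$ for $k=1,2$.
\end{lema}
\begin{proof}
We have $r^2w=\int_0^r(\dv\mathbf w)s^2ds$. Apply the Cauchy-Schwarz and Hardy inequalities, and use $w_r=\dv\mathbf w-2w/r$. The last claim is elliptic regularity for $\Delta\mathbf w=\nabla\dv\mathbf w$.
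\end{proof}

\begin{lema}\label{ode}
Let $\tau>0$. Suppose that $E,F,S\ge0$ satisfy $E'+E/\tau+F\le S$ on $[0,T]$, and that $\int_IS\,dt\le B$ for every interval $I\subset[0,T]$ of length at most $\tau$. Then, for every such $I$,
\[
\sup_{[0,T]}E+\int_IF\,dt\le C(E(0)+B)
\]
with an absolute constant $C$.
\end{lema}
\begin{proof}
Duhamel's formula gives $E\le E(0)+B\sum_{k\ge0}e^{-k}$. Now integrate the inequality over $I$.
\end{proof}

The last lemma is the principle behind Zlotnik's inequality \cite{Zlotnik}. It follows by considering the last time before $t$ at which $y\le y_*$.

\begin{lema}\label{zl}
Let $y\in C([0,T])$ and $B\ge0$. Suppose that $y(t_2)-y(t_1)\le B$ whenever $y\ge y_*$ on $[t_1,t_2]$. Then $y\le\max\{y(0),y_*\}+B$ on $[0,T]$.
\end{lema}

\section{A priori estimates}
Throughout this section \eqref{range} holds, and $(\rho,\bu)$ is a spherically symmetric solution in the class \eqref{class} on $[0,T]$. Set
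\[
R=R_0+\sup_{\Omega\times[0,T]}\rho,\qquad \kappa=\max\{\gamma-\beta,0\},\qquad \tau=R^{-\kappa},\qquad p=\max\{-u,0\}.
\]
The constants $C,c>0$ depend only on $\mu,\beta,\gamma$ and the initial data, and not on $T$ or $R$. The number $R_0$ is a large constant of the same kind, so we may assume that $R$ is large. An interval $I\subset[0,T]$ of length at most $\tau$ is called a \emph{window}.

We use the mass variable
\[
m=\int_0^r\rho s^2ds\in[0,M],\qquad dm=\rho r^2dr,\qquad m\le Rr^3 .
\]
The material derivative is the time derivative at fixed $m$, and $\dot r=u$, $\dot u=r^2G_m$. Integrals without limits are taken over $0<r<1$ or $0<m<M$.

In the class \eqref{class}, $\rho_r$ and $u_r$ are continuous for $r>0$, and $\nabla\bu,G\in L^2(0,T;L^\infty)$. Also $|u|\le r\norm{\nabla\bu}_{L^\infty}$, and $r^{1/2}\rho_r$ is bounded by Lemma \ref{radial}. Hence all integrals below converge, and for almost every $t$ no boundary terms arise at $r=0$.

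Define
\[
J(m,t)=\int_m^M\frac{u^2}{r^3}\,dm',\qquad J(t)=J(0,t)=\int\frac{\rho u^2}r\,dr,\qquad \bar P=3\int Pr^2dr .
\]

\begin{lema}\label{energy}
It holds that
\begin{gather}
\sup_{0\le t\le T}\Big(\int u^2dm+\bar P\Big)+\int_0^T\Big(\int\nu D^2r^2dr+\sup_r ru^2\Big)dt\le C,\label{en}\\
\int_r^1\rho|u|\,ds\le Cr^{-\frac{3+\gamma}{2\gamma}}\le Cr^{-\frac{3\beta}\gamma},\qquad J(m,t)\le Cr(m,t)^{-3}.\label{en2}
\end{gather}
\end{lema}
\begin{proof}
The energy identity and Lemma \ref{radial} give \eqref{en} and the bound on $J$. H\"older's inequality gives $\int_r^1\rho s^{-2}ds\le Cr^{-1-3/\gamma}$. The first bound in \eqref{en2} then follows from the Cauchy-Schwarz inequality and $3+\gamma<6\beta$.
\end{proof}

The next lemma is the three-dimensional form of the transport structure and the boundary representation of \cite{HSYY,HM}.

\begin{lema}\label{structure}
Let
\[
H(t)=\int ur\,dm-\frac3{\beta-1}\int\rho^{\beta-1}dm,\qquad \Phi=\theta(\rho)+\xi+H .
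\]
Then $|H|\le CR^{\max\{\beta-\gamma,0\}}$ and
\begin{equation}\label{Phi}
\dot\Phi+P=\bar P+\int u^2dm+2J(m,t).
\end{equation}
\end{lema}
\begin{proof}
The bound on $H$ follows from \eqref{en}. By \eqref{rad}, $\dot\theta=-G-P$. Since $\xi=-\int_m^Mur^{-2}dm'$, we have $\dot\xi=G-G(1,t)+2J(m,t)$. Next,
\[
\frac d{dt}\int ur\,dm=\int u^2dm+G(1,t)-3\int Gr^2dr .
\]
Because $\int Dr^2dr=0$,
\[
3\int Gr^2dr=3\int\lambda Dr^2dr-\bar P=-\frac3{\beta-1}\frac d{dt}\int\rho^{\beta-1}dm-\bar P .
\]
Thus $G(1,t)=H'-\int u^2dm-\bar P$, and \eqref{Phi} follows.
\end{proof}

\subsection{One-sided bound of the density gradient}
Set $V=\Phi_m=\theta_m+u/r^2$.

\begin{prop}\label{pV}
There is a constant $C_1$ such that, with $V_*(m)=C_1\big(m^{-5/6}+R^{\kappa+1/3}m^{-1/3}\big)$,
\begin{equation}\label{V}
V_*(m)-V(m,t)\ge c\int_{t_0}^t\frac{u^2}{r^3}(m,t')\,dt'\ge0
\end{equation}
for every window $[t_0,t]$. In particular,
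\begin{equation}\label{thr}
\theta_r\le\rho p+\rho r^2V_* .
\end{equation}
\end{prop}
\begin{proof}
Let $\Pi=\gamma P/\nu$. Then $P_m=\Pi\theta_m$ and $0<\Pi\le C/\tau$. We integrate \eqref{Phi} in time and differentiate in $m$. This shows that $V$ is $C^1$ in $t$ for $m>0$, and that
\[
\dot V+\Pi V=\frac{\Pi u}{r^2}-\frac{2u^2}{r^3}\le\frac{\Pi^2}{4r}-\frac{u^2}{r^3}.
\]
At $t=0$ we have $|V|\le Cr^{-5/2}\le Cm^{-5/6}$. At all times $r\ge(m/R)^{1/3}$. So we can choose $C_1$ such that $V_*\ge V(\cdot,0)$ and $V_*\ge\Pi/(4r)$. Then $W=V_*-V$ satisfies
\[
\dot W+\Pi W\ge\frac{u^2}{r^3},\qquad W(m,0)\ge0 .
\]
Hence $W\ge0$. The integral of $\Pi$ over a window is bounded, so \eqref{V} follows from Duhamel's formula. Finally, $\theta_r=\rho r^2V-\rho u$ gives \eqref{thr}.
\end{proof}

The energy bounds $\rho^\gamma r^3$ on average. We now derive a pointwise substitute.

\begin{prop}\label{pE}
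At every point of $(0,1]\times[0,T]$, either $\rho^\gamma r^3\le C$, or
\begin{equation}\label{alt}
\begin{cases}
\rho^\beta\le CR^{1/3}&\text{if }\gamma\le\beta,\\
\rho^{4\gamma-\beta}r^4\le CR^{3\gamma-3\beta+1}&\text{if }\gamma>\beta .
\end{cases}
\end{equation}
\end{prop}
\begin{proof}
Fix a point $(r_0,t_0)$ with mass coordinate $m_0$ and density $\varrho$. Assume that $\varrho^\gamma r_0^3\ge L$, where $L$ is a large constant. Let $\Delta=\int_{r_0/2}^{r_0}\rho(s,t_0)s^2ds$. By \eqref{en}, there is $s_0\in[r_0/2,r_0]$ with $\rho(s_0,t_0)\le Cr_0^{-3/\gamma}$. Integrating \eqref{thr} from $s_0$ to $r_0$ and using \eqref{en2}, we find
\[
\frac{\varrho^\beta}\beta\le Cr_0^{-3\beta/\gamma}+\int_{m_0-\Delta}^{m_0}V_*\,dm\le Cr_0^{-3\beta/\gamma}+CR^{\kappa+1/3}\Delta^{2/3}.
\]
For large $L$ this gives
\begin{equation}\label{thick}
\varrho^\beta\le CR^{\kappa+1/3}\Delta^{2/3}.
\end{equation}
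Since $\Delta\le M$, the case $\gamma\le\beta$ follows.

Let $\gamma>\beta$, so that $|H|\le C$. The function $r(m,t)$ increases with $m$. By \eqref{en}, for $t\le t_0$,
\[
r(m_0,t)\ge\frac1\Delta\int_{m_0-\Delta}^{m_0}r(m,t)\,dm\ge\frac{r_0}2-C\Delta^{-1/2}(t_0-t).
\]
Thus $r(m_0,t)\ge r_0/4$ on $I_0=[t_0-t_1,t_0]\cap[0,T]$, where $t_1=cr_0\Delta^{1/2}$. By \eqref{en2} and \eqref{Phi}, the function $\Phi=\Phi(m_0,\cdot)$ satisfies on $I_0$
\[
|\Phi-\theta|\le Cr_0^{-3\beta/\gamma},\qquad \dot\Phi+P\le Cr_0^{-3}.
\]
Therefore $\dot\Phi\le-c\Phi^{\gamma/\beta}$ whenever $\Phi$ exceeds a certain constant multiple of $r_0^{-3\beta/\gamma}$. For large $L$ this is so at $t_0$, where $\Phi\ge c\varrho^\beta$. It is then so on all of $I_0$, because $\Phi$ increases backward in time.

Since $\Phi(m_0,0)\le C$, we have $0\notin I_0$ for large $L$. So $I_0$ has length $t_1$, and integration gives $\Phi(m_0,t_0)^{-(\gamma-\beta)/\beta}\ge ct_1$. Hence $\varrho^{\gamma-\beta}r_0\Delta^{1/2}\le C$. Eliminating $\Delta$ by means of \eqref{thick}, we obtain \eqref{alt}.
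\end{proof}

For small $\varepsilon,a>0$ define
\[
r_*=R^{-\gamma/3+2\varepsilon},\qquad K=R^{\beta-1-a},\qquad K_0=R^{\beta-1-2a}.
\]

\begin{lema}\label{param}
One can fix $\varepsilon$ and $a$, depending only on $\beta$ and $\gamma$, such that $K_0\ge1$, $2r_*\le1$, and
\begin{gather}
R^{1/6}+R^{\kappa+1}r_*^2\le K^{\frac\beta{\beta-1}}\le RK,\qquad \frac{r_*^2}\tau\le K_0,\label{P1}\\
r_*^{-1}\le RK^2,\qquad \tau r_*^{-3}+r_*^{-\frac{3+\gamma}{2\gamma}}\le RK,\label{P2}\\
\frac\lambda\rho\le CK_0\max\Big\{1,\frac{r_*}r\Big\},\qquad \frac{P^2r}{\nu\rho}\le C\Big(\frac{K_0}{r_*}\Big)^3.\label{P3}
\end{gather}
\end{lema}
\begin{proof}
We choose first $\varepsilon$ and then $a$. Let $\eta=6\beta-3-\gamma>0$. The inequalities \eqref{P1} and \eqref{P2} follow from
\[
\kappa+1-\frac{2\gamma}3<\beta,\qquad \frac\gamma3<2\beta-1,\qquad \gamma-\kappa-6\varepsilon<\beta,\qquad \frac{3+\gamma}6<\beta .
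\]
For the first of these, note that its left side equals $\beta-\eta/3$ when $\gamma>\beta$, and is less than $\frac13$ when $\gamma\le\beta$.

Suppose that $r\ge R^{-\varepsilon}r_*$. Proposition \ref{pE} gives one of the three bounds
\[
\rho\le CR^{1-3\varepsilon/\gamma},\qquad \rho\le CR^{1/3},\qquad \rho^{4\gamma-\beta}\le CR^{4\gamma-\beta-\eta/3}.
\]
In each case $\lambda/\rho=\rho^{\beta-1}\le CK_0$ for small $a$. If $r<R^{-\varepsilon}r_*$, then $\lambda/\rho\le R^{\beta-1}\le K_0r_*/r$, provided that $2a\le\varepsilon$.

It remains to bound $X=P^2r/(\nu\rho)$. Put $d=3\beta-3+\gamma$, so that $(K_0/r_*)^3=R^{d-6a-6\varepsilon}$. It suffices to bound $X$ by $CR^{d'}$ with $d'<d$ independent of $\varepsilon$ and $a$. For $\rho\le1$ we have $X\le C$. For $\rho\ge1$ we have $X\le\rho^{2\gamma-\beta-1}r$, which is at most $R^{\gamma-1}$ if $\gamma\le\beta$. If $\gamma>\beta$, Proposition \ref{pE} gives
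\[
X\le C\rho^{\frac{5\gamma}3-\beta-1}+C\rho^{\gamma-1-\frac{3\beta}4}R^{\frac{3\gamma-3\beta+1}4}.
\]
Each term is monotone in $\rho\in[1,R]$. At $\rho=R$ the exponents of $R$ are $d-\frac{2\eta}3$ and $d-\frac{3\eta}4$. At $\rho=1$ they are $0$ and $\frac{3\gamma-3\beta+1}4<\gamma$. All four are less than $d$.
\end{proof}

The following splitting of the viscosity is the main consequence of Proposition \ref{pV}.

\begin{lema}\label{split}
For each $t$ there is an absolutely continuous function $\tilde\nu(\cdot,t)$ such that
\begin{equation}\label{nut}
2\mu\le\tilde\nu\le\nu,\qquad \tilde\nu_r\le\beta\rho p,\qquad
\nu-\tilde\nu\le CK\rho\Big(\frac r{r_*}\Big)^{\frac{\beta-1}{2\beta}}\ \text{ for }r\le2r_* .
\end{equation}
\end{lema}
\begin{proof}
Define
\[
\tilde\nu(r)=\min_{0\le s\le r}\Big(\nu(s)+\beta\int_s^r\rho p\,ds'\Big).
\]
The first two properties are immediate. Since $\nu_r=(\beta\lambda/\nu)\theta_r$, the bound \eqref{thr} gives $\nu_r\le\beta\rho p+\beta\rho r^2V_*$. Hence $\nu-\tilde\nu\le\beta Z$, where by \eqref{P1}, for $r\le2r_*$,
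\begin{equation}\label{Z}
Z:=\int_0^{m}V_*\,dm'\le C\big(R^{1/6}r^{1/2}+R^{\kappa+1}r^2\big)\le CK^{\frac\beta{\beta-1}}\Big(\frac r{r_*}\Big)^{1/2}.
\end{equation}
We also have $\nu-\tilde\nu\le\rho^\beta$. Therefore $\nu-\tilde\nu\le\rho\,(\beta Z)^{1-1/\beta}$, which is the third property.
\end{proof}

\subsection{Weighted estimates of the velocity}
Set $h=ru$, $q=rp$, $A=[r_*,2r_*]$ and
\[
\cI=RK+\sup_{I\text{ window}}\int_IJ(t)\,dt<\infty .
\]
We first show that $q$ is rarely much larger than $K_0$ on $A$.

\begin{prop}\label{pN}
For every $N\ge4$ and every window $I$,
\begin{equation}\label{qN}
\int_I\int_Aq^Ndr\,dt\le C_NK_0^{N-1}\frac\cI\tau .
\end{equation}
\end{prop}
\begin{proof}
In this proof the constants may depend on $N$. Let $\sigma=1/N$ and
\[
g(r)=\frac{r_*^2}{r^2}+r^{-\sigma},\qquad f=g_r+\frac{2g}r=(2-\sigma)r^{-1-\sigma},\qquad z=\frac pg .
\]
Then $-rg_r\ge\sigma g$ and $-gf_r\ge cf^2$. On $\{z>0\}$ we have $D=-(gz_r+fz)$. Let $E=\frac1N\int g^2z^Ndm$. By \eqref{rad} and an integration by parts,
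\begin{equation}\label{EN}
\begin{split}
&E'+\frac{N-2}N\int|g_r|g^2z^{N+1}dm\\
&\qquad=-\int\big(\nu(gz_r+fz)+P\big)z^{N-2}\big((N-1)gz_r+fz\big)r^2dr .
\end{split}
\end{equation}
In the part of $\nu$ equal to $2\mu$ we integrate the cross term by parts. Since $(gfr^2)_r=(f^2+gf_r)r^2$, this part of the right side equals
\[
-2\mu\int\big((N-1)g^2z^{N-2}z_r^2-gf_rz^N\big)r^2dr\le-c\int z^{N-2}\big(g^2z_r^2+f^2z^2\big)r^2dr .
\]
To the terms containing $\lambda$ and $P$ we apply Young's inequality. This gives
\[
E'+c\int\frac{g^3}rz^{N+1}dm+c\int f^2z^Nr^2dr\le C\int\Big(\frac\lambda\rho f^2z^N+\frac{P^2}{\nu\rho}z^{N-2}\Big)dm .
\]
Let $U=K_0/r_*\ge1$. We have $f\le2g/r$, $g\ge1$ and $rg\ge r_*\max\{1,r_*/r\}$. So \eqref{P3} yields
\[
\frac\lambda\rho f^2\le CU\frac{g^3}r,\qquad \frac{P^2}{\nu\rho}\le CU^3\frac{g^3}r,\qquad g^2\le\frac{g^3}r .
\]
For any $c_1>0$,
\[
z^N+Uz^N+U^3z^{N-2}\le c_1z^{N+1}+C(c_1)U^{N-1}z^2 .
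\]
Moreover $g^3z^2/r\le2u^2/r^3$, because $g\le2r^{-2}$. We conclude that
\[
E'+E+c\int f^2z^Nr^2dr\le CU^{N-1}J(t).
\]
Now $E(0)\le C$, and the integral of $J$ over an interval of length at most one is at most $2\cI/\tau$. By Lemma \ref{ode},
\[
\int_I\int f^2z^Nr^2dr\,dt\le CU^{N-1}\frac\cI\tau .
\]
On $A$ we have $f^2r^2\ge1$ and $q^N=(rgz)^N\le Cr_*^{N-1}z^N$. This proves \eqref{qN}.
\end{proof}

We next estimate two moments inside the ball of radius $2r_*$. Write $d\varsigma=r^{-3}dr$, so that $J(t)=\int\rho h^2\ds$. For the rest of Sections 3.2 and 3.3, a prime on a function of $r$ denotes $r\partial_r$. Let $\chi(r)$ be a nonincreasing cut-off function with $\chi=1$ for $r\le r_*$, $\chi=0$ for $r\ge2r_*$, and $|\chi'|\le C$. For $n\in\{2,8\}$ and a small $\delta>0$, define
\[
y=\begin{cases}h,&n=2,\\ q,&n=8,\end{cases}\qquad
\delta_n=(n-1)\delta,\qquad \omega_n=\chi^2\Big(\frac{r_*}r\Big)^{\delta_n},
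\]
and
\begin{gather*}
\cE_n=\frac1n\int\omega_n\frac{y^n}{r^3}\,dm,\qquad
\cD_n=\int\nu\omega_ny^{n-2}(y'^2+y^2)\ds,\\
\cA_n=\int_A(\rho q^{n+1}+\nu y^n)\ds .
\end{gather*}

\begin{prop}\label{pM}
There is $\delta>0$, depending only on $\beta$, such that for every window $I$,
\begin{equation}\label{mom}
\sup_{[0,T]}\cE_2+\int_I\Big(\cD_2+\cA_2+\int\rho\omega_2q^3\ds\Big)dt\le CK\cI .
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: the terms on $A$.} By \eqref{P3}, $\nu\le2\mu+CK\rho$ on $A$. Let $N\ge9$. Separating the cases $q\le K$ and $q>K$, we get on $A$
\[
\rho q^{n+1}+\nu y^n\le CK^{n-2}(K\rho+1)h^2+CRK^{n+1-N}q^N .
\]
By \eqref{en} and \eqref{P2},
\[
\int_I\int_A(K\rho+1)h^2\ds\,dt\le K\cI+Cr_*^{-1}\le CK\cI .
\]
By \eqref{qN}, the term with $q^N$ contributes at most $C_NRK^nR^{-a(N-1)}r_*^{-3}\tau^{-1}\cI$. We fix $N$ large, depending on $\beta$ and $\gamma$, and obtain
\begin{equation}\label{ann}
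\int_I\cA_n\,dt\le CK^{n-1}\cI,\qquad n=2,8 .
\end{equation}

\emph{Step 2: the identity.} Write $\omega=\omega_n$. Then $\omega'=-\delta_n\omega+e$, where $e\le0$ and $|e|\le C\omega^{1/2}1_A$. We use $\dot h=r\dot u+h^2/r^2$, $r^2D=h'+h$ and \eqref{rad}, and integrate by parts. This gives
\begin{equation}\label{id}
\begin{split}
\frac{d\cE_n}{dt}={}&\frac1n\int\rho hy^n\big[(n-3-\delta_n)\omega+e\big]\ds\\
&-\int\big(\nu(y'+y)\mp Pr^2\big)y^{n-2}\big[\omega((n-1)y'-\delta_ny)+ey\big]\ds,
\end{split}
\end{equation}
with the upper sign for $n=2$ and the lower sign for $n=8$.

\emph{Step 3: the viscous term.} By \eqref{nut},
\[
-\int\tilde\nu\,\partial_r(\omega y^nr^{-2})\,dr=\int\tilde\nu_r\,\omega y^nr^{-2}dr\le\beta\int\rho q\,\omega y^n\ds .
\]
Since $e\le0$, this implies the Hardy-type inequality
\begin{equation}\label{hardy}
\int\tilde\nu\omega y^{n-2}\Big(\frac{2+\delta_n}ny^2-yy'\Big)\ds\le\frac\beta n\int\rho\omega qy^n\ds .
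\end{equation}
Consider the quadratic forms in $(y',y)$
\[
Q_\alpha=(y'+y)\big((n-1)y'-\delta_ny\big)+\alpha\Big(\frac{2+\delta_n}ny^2-yy'\Big).
\]
Take $\delta=0$ for the moment. For $n=2$ and $\alpha_2=1$ we get $Q_{\alpha_2}=y'^2+y^2$. For $n=8$ we get
\[
Q_\alpha=7y'^2+(7-\alpha)yy'+\frac\alpha4y^2,
\]
which is positive definite if and only if $(7-\alpha)^2<7\alpha$. The smaller root of $(7-\alpha)^2=7\alpha$ is $\frac72(3-\sqrt5)=5/\beta_*$. Since $1<\beta<\beta_*$, we can choose $\alpha_8$ with
\begin{equation}\label{alpha}
(7-\alpha_8)^2<7\alpha_8,\qquad \beta\alpha_8<5 .
\end{equation}
Now fix $\delta>0$ so small that both forms $Q_{\alpha_n}$ remain positive definite, and
\[
\beta\alpha_8<5-7\delta,\qquad 7\delta\le\frac{\beta-1}{2\beta}.
\]
By \eqref{nut}, $(\nu-\tilde\nu)\omega\le CK\rho\chi^2$. To the part $\tilde\nu$ of the viscosity we apply \eqref{hardy}, multiplied by $\alpha_n$. For the part $\nu-\tilde\nu$ we use $Q_0\ge c(y'^2+y^2)-Cy^2$. The result is
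\begin{equation}\label{visc}
-\int\nu\omega y^{n-2}Q_0\ds\le-c\cD_n+\frac{\beta\alpha_n}n\int\rho\omega qy^n\ds+CK\int\rho\chi^2y^n\ds .
\end{equation}

\emph{Step 4: the remaining terms.} The term with $e$ in the first line of \eqref{id} is at most $C\cA_n$, because its integrand is nonpositive where $h>0$. We have $P\le C\nu/\tau$. By Young's inequality, the terms in the second line that contain $P$ or $e$ are at most
\[
c_1\cD_n+C\cA_n+C\int\nu\omega\Big(\frac{r^2}\tau\Big)^n\ds
\]
for any fixed $c_1>0$. By \eqref{P1} and $R^\beta K_0=RK^2$, the last integral is at most
\[
\frac C\tau R^\beta\Big(\frac{r_*^2}\tau\Big)^{n-1}\le\frac C\tau RK^n\le\frac C\tau K^{n-1}\cI .
\]
Also $\cE_n/\tau\le CK\int\rho\chi^2y^n\ds$, again by \eqref{P1}. Combining these bounds with \eqref{id} and \eqref{visc}, we arrive at
\begin{equation}\label{both}
\frac{d\cE_n}{dt}+\frac{\cE_n}\tau+c\cD_n\le\mathcal T_n+CK\int\rho\chi^2y^n\ds+C\cA_n+\frac C\tau K^{n-1}\cI,
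\end{equation}
where
\[
\mathcal T_2=C\int\rho\omega_2q^3\ds,\qquad
\mathcal T_8=-\frac{5-7\delta-\beta\alpha_8}8\int\rho\omega_8q^9\ds .
\]

\emph{Step 5: conclusion.} Note that $\cE_n(0)\le C$. For $n=8$ we use
\[
K\chi^2q^8\le c_1\omega_8q^9+C(c_1)K^7h^2
\]
and absorb the first term into $\mathcal T_8$. Then \eqref{ann}, \eqref{both} and Lemma \ref{ode} give
\[
\int_I\int\rho\omega_8q^9\ds\,dt\le CK^7\cI .
\]
Since $\delta_8=7\delta_2$, we have $\omega_2q^3\le Kh^2+K^{-6}\omega_8q^9$. Hence $\int_I\mathcal T_2\,dt\le CK\cI$. Now \eqref{mom} follows from \eqref{ann}, \eqref{both} with $n=2$, and Lemma \ref{ode}.
\end{proof}

\subsection{Upper and lower bounds of the density}
We close the estimate by using the full strength of \eqref{V}.

\begin{prop}\label{pI}
It holds that $\cI\le CRK\log^2R$ and $|\xi|\le C\cI$.
\end{prop}
\begin{proof}
Fix a window $I=[t_0,t_1]$ and put
\[
\psi=\chi^2\frac{u^2}{r^3}1_{\{\rho>R^{-\beta}\}},\qquad \Lambda(m,t)=\int_{t_0}^t\psi(m,t')\,dt' .
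\]
By \eqref{V}, $\Lambda\le C(V_*-\theta_m-u/r^2)$. Therefore
\begin{equation}\label{Lam}
\frac12\int\Lambda(m,t_1)^2m\,dm=\int_I\int\Lambda\psi m\,dm\,dt\le C\int_I\int\Big(V_*-\theta_m-\frac u{r^2}\Big)\psi m\,dm\,dt .
\end{equation}
We estimate the three terms. The function $V_*$ is decreasing, so \eqref{Z} and \eqref{P1} give $mV_*\le Z\le CRK$ for $r\le2r_*$. The first term is thus at most $CRK\cI$. Since $m\le Rr^3$, the third term is at most
\[
CR\int_I\int\rho\chi^2q^3\ds\,dt\le CRK\cI
\]
by \eqref{mom}. For the second term let $\hat\theta=\theta(\max\{\rho,R^{-\beta}\})$. Then $|\hat\theta|\le C\nu\log R$. Using $m\le Rr^3$ and $m_r\le Rr^2$, we get
\[
-\int\theta_m\psi m\,dm=\int\hat\theta\,\partial_r\big(\chi^2mh^2r^{-5}\big)dr\le CR\log R\,(\cD_2+\cA_2).
\]
By \eqref{mom}, the right side of \eqref{Lam} is at most $CRK\cI\log R$. For any fixed $k\ge1$, the Cauchy-Schwarz inequality now gives
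\begin{equation}\label{bulk}
\int_I\int_{m\ge R^{-4k}}\psi\,dm\,dt\le C_k\log R\,(RK\cI)^{1/2}.
\end{equation}

The part of $\int_IJ\,dt=\iint u^2r^{-3}dm\,dt$ that is not covered by \eqref{bulk} lies in the following four regions.
\begin{itemize}
\item The region $r\ge r_*$ contributes at most $C\tau r_*^{-3}\le CRK$, by \eqref{en} and \eqref{P2}.
\item The region $r\le r_*$, $\rho\le R^{-\beta}$ contributes at most $CR^{-\beta}\int_I\cD_2\,dt\le CR^{-1}\cI$.
\item The region $r\le R^{-k}$ contributes at most $CR(R^{-k}/r_*)^\delta\int_I\cD_2\,dt\le CR^{-1}\cI$, once $k$ is fixed large enough.
\item The region $r\ge R^{-k}$, $m\le R^{-4k}$ contributes at most $\int_I\sup_rru^2\,dt\le C$.
\end{itemize}
Taking the supremum over all windows, we obtain
\[
\cI\le CRK+CR^{-1}\cI+C\log R\,(RK\cI)^{1/2}.
\]
As $R$ is large and $\cI$ is finite, the first claim follows.

For the second claim we split the integral at $r_*$. By \eqref{mom},
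\[
\int_0^{r_*}\rho|u|\,dr\le(2\cE_2)^{1/2}\Big(R\int_0^{r_*}\Big(\frac r{r_*}\Big)^\delta\frac{dr}r\Big)^{1/2}\le C(RK\cI)^{1/2}\le C\cI .
\]
By \eqref{en2} and \eqref{P2}, $\int_{r_*}^1\rho|u|\,dr\le CRK\le C\cI$.
\end{proof}

From now on, $C(T)$ denotes a constant that may also depend on $T$ and stays bounded for bounded $T$.

\begin{prop}\label{pR}
It holds that
\begin{equation}\label{rhob}
C(T)^{-1}\le\rho\le C(T),\qquad \int_0^T\norm{\bu}_{L^\infty}^2dt\le C(T).
\end{equation}
If $\gamma>\beta$, the bounds on $\rho$ are independent of $T$.
\end{prop}
\begin{proof}
Let $B=R^{\beta-a/2}$. Since $RK=R^{\beta-a}$, Proposition \ref{pI} and Lemma \ref{structure} give $\cI+|\xi|+|H|\le CB$. We integrate \eqref{Phi} at fixed $m$ and cover $[t_1,t_2]$ by windows. This yields
\begin{equation}\label{incr}
\theta(t_2)-\theta(t_1)\le C_2B+\int_{t_1}^{t_2}\Big(\frac{C_2B}\tau-P\Big)dt .
\end{equation}
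If $\gamma\le\beta$, then $\tau=1$, and so $\theta\le C(1+T)R^{\beta-a/2}$. If $\gamma>\beta$, the integrand in \eqref{incr} is nonpositive when $\rho^\gamma\ge C_2R^{\gamma-a/2}$. Lemma \ref{zl} then gives $\theta\le CR^{\beta-a\beta/(2\gamma)}$.

For $\rho\ge1$ we have $\rho^\beta\le\beta\theta$. In both cases, therefore, $(R-R_0)^\beta$ is bounded by a multiple of a power of $R$ with exponent less than $\beta$. Hence $R\le C(T)$, and $R\le C$ if $\gamma>\beta$.

It follows that $|\xi|+|H|$ is bounded. By Jensen's inequality, $\bar P\ge\rho_s^\gamma$. So \eqref{Phi} gives $\dot\Phi\ge0$ whenever $\rho\le\rho_s$. Lemma \ref{zl}, applied to $-\theta$, gives the lower bound on $\rho$.

Finally, for $r\le r_*$,
\[
u^2=\frac{h^2}{r^2}\le\int_0^{r_*}2|hh'|\ds\le C\cD_2 ,
\]
and for $r\ge r_*$ we have $u^2\le r_*^{-1}\sup_rru^2$. Since $R$ is bounded, the last estimate in \eqref{rhob} follows from \eqref{mom} and \eqref{en}.
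\end{proof}

\subsection{Higher order estimates}
The remaining estimates follow the method of Hoff \cite{Hoff}. In this subsection all constants may depend on $T$.

\begin{prop}\label{pH}
It holds that $\sup_{0\le t\le T}\big(\norm{\rho}_{H^2}+\norm{\bu}_{H^2}\big)\le C(T)$.
\end{prop}
\begin{proof}
By \eqref{rad}, $\rho\dot\bu=\nabla G$, $\dot\bu|_{\partial\Omega}=0$, and
\begin{equation}\label{Geq}
\dot G=\nu\dv\dot\bu+\mathcal N,\qquad \mathcal N=-\nu|\nabla\bu|^2-\beta\lambda D^2+\gamma PD .
\end{equation}
By \eqref{rhob} and Lemma \ref{radial}, $\norm{\nabla\bu}_{L^s}\le C(1+\norm G_{L^s})$ for $1<s\le\infty$.

Multiplying \eqref{Geq} by $G/\nu$, we get
\[
\frac d{dt}\int_\Omega\frac{G^2}{2\nu}dx+\int_\Omega\rho|\dot\bu|^2dx\le C\big(1+\norm G_{L^3}^3\big).
\]
Since $G/\nu=D-P/\nu$, an integration by parts gives
\[
\norm G_{L^3}^3\le C\int_\Omega|G|G\Big(D-\frac P\nu\Big)dx\le C\norm{\bu}_{L^\infty}\norm G_{L^2}\norm{\nabla G}_{L^2}+C\norm G_{L^2}^2 .
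\]
By \eqref{rhob} and Gronwall's inequality, $G$ is bounded in $L^\infty(0,T;L^2)$ and $\dot\bu$ is bounded in $L^2(0,T;L^2)$.

The material derivative of $\rho\dot\bu=\nabla G$ is $\rho\ddot\bu=\nabla\dot G+2(u/r)\rho\dot\bu$. Testing with $\dot\bu$ and using \eqref{Geq}, we obtain
\[
\frac12\frac d{dt}\int_\Omega\rho|\dot\bu|^2dx+\int_\Omega\nu(\dv\dot\bu)^2dx
\le C\big(\norm{\mathcal N}_{L^2}+\norm{\bu}_{L^\infty}\norm{\dot\bu}_{L^2}\big)\norm{\nabla\dot\bu}_{L^2}.
\]
Here we used $|\dot\bu|/r\le|\nabla\dot\bu|$. By the Gagliardo-Nirenberg inequality,
\[
\norm{\mathcal N}_{L^2}^2\le C\big(1+\norm G_{L^2}\norm G_{H^1}^3\big)\le C\big(1+\norm{\dot\bu}_{L^2}^2\big)^2 .
\]
Lemma \ref{radial} and Gronwall's inequality now bound $\dot\bu$ in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Set $Y=1+\norm{\nabla\dot\bu}_{L^2}\in L^2(0,T)$. Then
\[
\norm G_{H^1}\le C,\qquad \norm G_{W^{1,6}}+\norm G_{L^\infty}+\norm{\nabla\bu}_{L^\infty}\le CY .
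\]

Since $|\nabla D|\le C|\nabla G|+C(1+|G|)|\nabla\rho|$, the continuity equation gives
\[
\frac d{dt}\norm{\nabla\rho}_{L^6}\le CY\big(1+\norm{\nabla\rho}_{L^6}\big).
\]
Thus $\norm{\nabla\rho}_{L^6}\le C$, and $\norm{\bu}_{H^2}\le C\norm D_{H^1}\le C$. Next, $\norm{\nabla^2G}_{L^2}=\norm{\nabla(\rho\dot\bu)}_{L^2}\le CY$. Differentiating $D=(G+P)/\nu$ twice, we find
\[
\norm{\bu}_{H^3}\le C\norm D_{H^2}\le CY\big(1+\norm{\nabla^2\rho}_{L^2}\big).
\]
Consequently
\[
\frac d{dt}\norm{\nabla^2\rho}_{L^2}\le C\norm{\nabla\bu}_{L^\infty}\norm{\nabla^2\rho}_{L^2}+C\norm{\bu}_{H^3}\le CY\big(1+\norm{\nabla^2\rho}_{L^2}\big),
\]
and Gronwall's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $T^*$ be the maximal existence time of the solution given by Lemma \ref{local}, and suppose that $T^*<\infty$. By Propositions \ref{pR} and \ref{pH}, the norms $\norm{(\rho,\bu)(t)}_{H^2}$ and $\norm{1/\rho(t)}_{L^\infty}$ are bounded on $[0,T^*)$. Lemma \ref{local}, applied at a time close to $T^*$, extends the solution beyond $T^*$. This is a contradiction, so $T^*=\infty$. Uniqueness is part of Lemma \ref{local}.

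Let $\gamma>\beta$. The bounds on $\rho$ in \eqref{decay} are contained in Proposition \ref{pR}. The decay follows by a standard argument; compare \cite{FZZ}. The relative energy
\[
E=\int_\Omega\Big(\frac12\rho|\bu|^2+\frac{\rho^\gamma-\rho_s^\gamma-\gamma\rho_s^{\gamma-1}(\rho-\rho_s)}{\gamma-1}\Big)dx
\]
is comparable to $\norm{\bu}_{L^2}^2+\norm{\rho-\rho_s}_{L^2}^2$, and $E'\le-2\mu\norm D_{L^2}^2$. Define
\[
\mathbf b=\frac x{r^3}\int_0^r(\rho-\rho_s)s^2ds .
\]
Then $\dv\mathbf b=\rho-\rho_s$, $\mathbf b|_{\partial\Omega}=0$ and $\mathbf b_t=-\rho\bu$. By Lemma \ref{radial}, $\norm{\nabla\mathbf b}_{L^\infty}\le C$ and $\norm{\mathbf b}_{L^2}\le C\norm{\rho-\rho_s}_{L^2}$. Hence
\begin{align*}
\frac d{dt}\int_\Omega\rho\bu\cdot\mathbf b\,dx
&=\int_\Omega\rho\bu\cdot(\bu\cdot\nabla\mathbf b-\rho\bu)\,dx+\int_\Omega(P-\rho_s^\gamma-\nu D)(\rho-\rho_s)\,dx\\
&\ge c\norm{\rho-\rho_s}_{L^2}^2-C\norm D_{L^2}^2 .
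\end{align*}
For small $c_1>0$, the functional $\tilde E=E-c_1\int_\Omega\rho\bu\cdot\mathbf b\,dx$ is comparable to $E$ and satisfies $\tilde E'\le-c\tilde E$. This proves \eqref{decay}. \qed

\begin{thebibliography}{99}
\small
\bibitem{BD} D. Bresch, B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, Comm. Math. Phys. 238 (2003), 211--223.
\bibitem{BCG} T. Buckmaster, G. Cao-Labora, J. G\'omez-Serrano, Smooth imploding solutions for 3D compressible fluids, Forum Math. Pi 13 (2025).
\bibitem{CLZ} G.-Q. Chen, L. Liu, S. Zhu, Development of implosions of solutions to the three-dimensional degenerate compressible Navier-Stokes equations, arXiv:2603.10141.
\bibitem{CZZ1} G.-Q. Chen, J. Zhang, S. Zhu, Global regular solutions of the multidimensional degenerate compressible Navier-Stokes equations with large initial data of spherical symmetry, arXiv:2512.18545.
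\bibitem{CZZ2} G.-Q. Chen, J. Zhang, S. Zhu, Global regular solutions of the compressible Navier-Stokes equations with nonlinear density-dependent viscosities and large initial data of spherical symmetry, arXiv:2605.17121.
\bibitem{DWYZ} S. Ding, H. Wen, L. Yao, C. Zhu, Global spherically symmetric classical solution to compressible Navier-Stokes equations with large initial data and vacuum, SIAM J. Math. Anal. 44 (2012), 1257--1278.
\bibitem{FHL} J. Fan, X. Huang, M. Lei, Global strong solvability of the two-dimensional compressible Navier-Stokes equations for large initial data, arXiv:2611.29893.
\bibitem{FJLL} X. Fan, S. Jiang, J. Li, B. L\"u, Global strong solutions and large-time behavior for the two-dimensional compressible flow with general bulk viscosity, arXiv:2611.20577.
\bibitem{FZZ} D. Fang, R. Zi, T. Zhang, Decay estimates for isentropic compressible Navier-Stokes equations in bounded domain, J. Math. Anal. Appl. 386 (2012), 939--947.
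\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier-Stokes equations, J. Math. Fluid Mech. 3 (2001), 358--392.
\bibitem{GWW} Z. Guo, M. Wang, Y. Wang, Global solution to 3D spherically symmetric compressible Navier-Stokes equations with large data, Nonlinear Anal. Real World Appl. 40 (2018), 260--289.
\bibitem{Hoff} D. Hoff, Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.
\bibitem{HLi} X. Huang, B. Li, Global regularity for 3D large spherically symmetric degenerate compressible Navier-Stokes equations with superlinear BD viscosity and far-field vacuum, arXiv:2610.32062.
\bibitem{HL} X. Huang, J. Li, Existence and blowup behavior of global strong solutions to the two-dimensional barotropic compressible Navier-Stokes system with vacuum and large initial data, J. Math. Pures Appl. 106 (2016), 123--154.
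\bibitem{HLX} X. Huang, J. Li, Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier-Stokes equations, Comm. Pure Appl. Math. 65 (2012), 549--585.
\bibitem{HM} X. Huang, W. Meng, Global well-posedness for 2D compressible radially symmetric Navier-Stokes equations with swirl, arXiv:2506.16261.
\bibitem{HMZ} X. Huang, W. Meng, X. Zhang, On global classical and weak solutions with arbitrary large initial data to the multi-dimensional viscous Saint-Venant system and compressible Navier-Stokes equations subject to the BD entropy condition under spherical symmetry, arXiv:2512.15029.
\bibitem{HSYY} X. Huang, M. Su, W. Yan, R. Yu, Global large strong solutions to the radially symmetric compressible Navier-Stokes equations in 2D solid balls, arXiv:2310.05040.
\bibitem{JZ} S. Jiang, P. Zhang, On spherically symmetric solutions of the compressible isentropic Navier-Stokes equations, Comm. Math. Phys. 215 (2001), 559--581.
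\bibitem{Kanel} Ya. I. Kanel', A model system of equations for the one-dimensional motion of a gas, Differ. Uravn. 4 (1968), 721--734.
\bibitem{Lei} Q. Lei, Global well-posedness of classical solutions to the multi-dimensional degenerate compressible Navier-Stokes equations with large spherically symmetric initial data, arXiv:2604.18306.
\bibitem{KLi} K. Li, Global strong solutions and large-time behavior for radial compressible Navier-Stokes flow with density-dependent viscosities on a disk and in the plane, arXiv:2611.27108.
\bibitem{LLY} Q. Li, Z. Liang, Z. Ye, Global large-data strong solutions to the 2D barotropic compressible Navier-Stokes equations with linear bulk viscosity, arXiv:2611.29247.
\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.
\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.
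\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, J. Szeftel, On the implosion of a compressible fluid II: singularity formation, Ann. of Math. 196 (2022), 779--889.
\bibitem{SS} R. Salvi, I. Stra\v{s}kraba, Global existence for viscous compressible fluids and their behavior as $t\to\infty$, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 40 (1993), 17--51.
\bibitem{Sol} V. A. Solonnikov, Solvability of the initial-boundary-value problem for the equations of motion of a viscous compressible fluid, J. Soviet Math. 14 (1980), 1120--1132.
\bibitem{Tani} A. Tani, On the first initial-boundary value problem of compressible viscous fluid motion, Publ. Res. Inst. Math. Sci. 13 (1977), 193--253.
\bibitem{VK} V. A. Vaigant, A. V. Kazhikhov, On existence of global solutions to the two-dimensional Navier-Stokes equations for a compressible viscous fluid, Siberian Math. J. 36 (1995), 1108--1141.
\bibitem{Valli} A. Valli, Periodic and stationary solutions for compressible Navier-Stokes equations via a stability method, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 10 (1983), 607--647.
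\bibitem{ZF} T. Zhang, D. Fang, Existence and uniqueness results for viscous, heat-conducting 3-D fluid with vacuum, J. Partial Differential Equations 21 (2008), 347--376.
\bibitem{Zlotnik} A. A. Zlotnik, Uniform estimates and stabilization of symmetric solutions of a system of quasilinear equations, Differ. Equ. 36 (2000), 701--716.
\end{thebibliography}
\end{document}
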